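\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\heading}[2]{\begin{center}\textbf{#1. #2}\end{center}
\setcounter{section}{#1}\setcounter{equation}{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gb}{\overline{g}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
\begin{large}
\textbf{The Hyperhoop Conjecture without Symmetry}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a precise form of the necessity half of the Ida-Nakao
hyperhoop conjecture, for asymptotically flat initial data of any
dimension $n\geq3$ satisfying the dominant energy condition. No
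symmetry, slicing, or spin condition is imposed. Every trapped
boundary is enclosed by a hypersurface whose hyperplane sections, in
suitable exterior coordinates, all have $(n-2)$-volume at most a
universal multiple of the mass. It is also enclosed by a hypersurface
which is at most $(n-3)$-dimensional on scales above the Schwarzschild
radius. In contrast, for $n\geq4$ we construct conformally flat vacuum
black rings which violate the hoop inequality, for any given constant,
if the hyperplanes are taken from the flat background.
\end{abstract}

\heading{1}{Introduction}

Thorne's Hoop Conjecture [1] has two halves. A mass which is compressed
in every direction should produce a horizon, and conversely a horizon
should fit inside a hoop whose size is set by the mass. Versions of
the first half are due to Schoen and Yau [2], and in spherical symmetry
to Bizon, Malec, and O'Murchadha [3] and Khuri [4]. The last of these
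works asks for results which are meaningful on arbitrary slices, and
proposes equations of Jang type as the means of removing the symmetry.
Here we carry out such a program for the second half, in all
dimensions.

In $n\geq4$ space dimensions a black ring of given mass may be
arbitrarily long, so the conjecture has to be changed. Ida and Nakao
[5] made two predictions. The first is that hoops should be replaced
by $(n-2)$-dimensional sections, now called hyperhoops, whose volume
is bounded by a multiple of the mass. The second is that a horizon
cannot form in effective codimension less than three. The evidence
consists of symmetric numerical examples [5,6], convex null shells [7],
and exact solutions [8,9]. To our knowledge neither prediction has
been established for general data. The Penrose Inequality, recently
obtained for general slices first with a suboptimal constant [10] and
then in sharp form [11], controls the area of an enclosing
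hypersurface but not its shape. As in that inequality, one must work
with an enclosing hypersurface, since the mass does not control the
geometry of the horizon itself [12,13].

Let $M$ be a connected orientable $n$-manifold, $n\geq3$, with nonempty
compact boundary, which outside a compact set is the complement of a
ball in $\R^n$. Put $r=|x|$ and let $\delta$ be the Euclidean metric.
Smooth data $(g,k)$ are asymptotically flat if
\[
g-\delta=O(r^{-q}),\qquad k=O(r^{-1-q}),\qquad q>\tfrac{n-2}{2},
\]
with the corresponding decay of all derivatives, and if the densities
\[
\mu=\tfrac12\left(R+(\Tr_gk)^2-|k|^2\right),\qquad J=\Div(k-(\Tr_gk)g)
\]
are integrable. We may assume that $q<\frac{n-1}{2}$. With
$\omega=|\mathbb{S}^{n-1}|$, the ADM energy and Schwarzschild radius are
\[
E=\frac{1}{2(n-1)\omega}\lim_{L\to\infty}\int_{r=L}(g_{ij,i}-g_{ii,j})\frac{x^j}{r},
\qquad r_E=(2E)^{\frac{1}{n-2}}.
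\]
We call the data \textit{admissible} if $\mu\geq|J|$ and
$\theta_+:=H_{\partial M}+\Tr_{\partial M}k\leq0$, where the normal
points into $M$. The exterior of a future apparent horizon is the main
example. A compact set \textit{encloses} $\partial M$ if it meets every
path from $\partial M$ to infinity. Our main results are the following
two theorems, one for each prediction.\medskip

\textbf{Theorem 1.} \textit{Let $(M,g,k)$ be admissible and let
$0<\ep<1$. There is an exterior domain $U\subset\R^n$ with compact
piecewise smooth boundary, and an embedding $\Phi:\overline U\to M$
which agrees with the asymptotic chart near infinity and satisfies
$\Phi^*g\leq(1+\ep)\delta$, such that $\Phi(\partial U)$ encloses
$\partial M$ and}
\begin{equation}\label{hoop}
\Vol_{n-2}\big(\Phi(\partial U\cap P)\big)\leq C(n,\ep)\,E
\end{equation}
\textit{for every affine hyperplane $P\subset\R^n$. The area of
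$\Phi(\partial U)$ is at most $C(n,\ep)r_E^{n-1}$. If $k=0$, then also
$\Phi^*g\geq(1-\ep)\delta$.}\medskip

\textbf{Theorem 2.} \textit{Let $(M,g,k)$ be admissible. Then
$\partial M$ is enclosed by a smooth closed hypersurface which can be
covered by open sets of diameter at most $C(n)r_E$ in $(M,g)$, with no
point lying in more than $n-2$ of them. That is, its Urysohn
$(n-3)$-width is at most $C(n)r_E$.}\medskip

The hypersurfaces and their sections may be disconnected, and the
constants are not sharp. Theorem 1 gives, in every direction, a
sweepout by hyperhoops of volume at most $CE$. It therefore bounds a
min-max invariant of the kind used in [8,9]. A bound on sweepouts
does not by itself exclude a large thin sheet of codimension two, and
this is the role of Theorem 2. For $n=4$ it says that on scales above
$r_E$ every black hole is enclosed by something which looks like a
network of strings.

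Since a general slice has no preferred hyperplanes, some choice of
coordinates must be part of Theorem 1. For conformally flat data, as
in [5,6], one would expect to be able to use the flat background.
This turns out to be false, even for a single black ring in
vacuum.\medskip

\textbf{Theorem 3.} \textit{Let $n\geq4$ and $\Lambda>0$. There are
admissible vacuum data with $k=0$ and $g$ conformal to $\delta$, on a
domain $M\subset\R^n$ with $\partial M\simeq\mathbb{S}^1\times
\mathbb{S}^{n-2}$, such that every hypersurface $\Sigma$ enclosing
$\partial M$ satisfies $\Vol_{n-2}(\Sigma\cap\{x^n=0\})\geq\Lambda E$.}\medskip

Theorems 1 and 2 rest on the fact that the energy bounds the Newtonian
capacity of the region where the field is strong (Theorem 5). The
closest earlier results are the stability theorems of Dong and Song
[14] for $n=3$, and of Wang and Zhang [15] for all $n$. These treat
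$k=0$, and bound the area of the boundary of such a region. We take
from [15] the idea of using minimal graphs as coordinates and of
estimating their Hessians through the positive mass theorem. An area
bound cannot detect the exponent $n-2$, which is why we need capacity.
Two major results are used without proof, and are stated below as
Theorems 4 and 6. They are the positive energy theorem with trapped
boundary and, for Theorem 2 only, the width theorem of [16]. In the
generality required, both are from recent preprints.

\heading{2}{The Jang Equation and Shielded Metrics}

The only consequence of the Penrose Inequality that we need is the
following.\medskip

\textbf{Theorem 4 ([11]).} \textit{Admissible data have $E>0$.}\medskip

For $n\leq7$ nonnegativity is due to Lee, Lesourd, and Unger [17], and
the general case builds on work of Brendle and Wang [18,19]. It is
assumed in [11] that the areas of enclosing hypersurfaces are bounded
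away from zero. This always holds, as one sees by integrating a bounded
closed $(n-1)$-form dual to a ray from $\partial M$ to infinity. We
now scale the given data so that $E=1$, and write $M_L=M\setminus\{r>L\}$.

For a function $f$ put
\[
W=\sqrt{1+|\nabla f|^2},\qquad w=\frac{\nabla f}{W},\qquad
A=\frac{\nabla^2f}{W},\qquad \gb=g+df^2 .
\]
The mean curvature of its graph is $H(f)=\Div w$, and the Jang operator
is $\Theta(f)=H(f)-\Tr_{\gb}k$. Let $X$ be the $\gb$-dual of
$(A-k)(w,\cdot)$. The Schoen-Yau identity [20], in the form which is
valid for every $f$ [21], reads
\begin{equation}\label{SY}
\begin{split}
R_{\gb}+2\Div_{\gb}X-2|X|_{\gb}^2={}&2(\mu-J(w))+|A-k|_{\gb}^2\\
&+\Theta^2+2\Theta\Tr_gk+2w(\Theta).
\end{split}
\end{equation}
We use the regularized equation of [20], allowing the graph to be
tilted.\medskip

\textbf{Lemma 1.} \textit{Let $(g,k)$ have the above decay on a
one-ended manifold $M$ without boundary. Let $\ell$ be a smooth
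function which in the end is linear, with slope at most $\frac14$. For
large $L$ and $0<\tau\leq L^{-2}$ there is a smooth function $f$ with
$f=\ell$ for $r\geq4L$, with $\Theta(f)=\tau(f-\ell)$ on $M_{3L}$, and with}
\begin{equation}\label{decay}
|\partial^j(f-\ell)|\leq CL^{1-q-j}\qquad\textit{for }r\geq L/2,\ j\leq3 .
\end{equation}
\textit{Here $C$ and the lower bound for $L$ depend only on the decay
bounds in the end.}\medskip

\textit{Proof.} We solve the equation on $M_{5L}$ with boundary values
$\ell$, and then cut off $f-\ell$ between $3L$ and $4L$. Define
$\beta\geq0$ on $[r_0,5L]$ by $\beta(5L)=0$ and
$\beta'=-((r/r_0)^{2q}-1)^{-1/2}$, so that
$\beta''=q(1+\beta'^2)|\beta'|/r$. For the graph of $\ell+\beta$ over
the flat metric we have
\[
1+\beta'^2\leq\tfrac{25}{16}W^2,\qquad
|dr|^2_{\gb}\leq\tfrac{17}{16}W^{-2},\qquad
r\Tr_{\gb}\nabla^2r\geq n-1-\tfrac1{16}.
\]
Over $g$ these hold with relative errors $O(r_0^{-q})$. As
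$q<\frac{n-1}2$ and $|\beta'|\geq(r_0/r)^q$, for large $r_0$ we find
\[
W\,\Theta(\ell+\beta)\leq-\frac{|\beta'|}{4r}+C(1+|\beta'|)r^{-1-q}<0 .
\]
Likewise $\Theta(\ell-\beta)>0$. Since $\beta'(r_0)=-\infty$, the
functions $\pm(f-\ell)-\beta$ cannot attain their maxima at $r=r_0$.
Thus any solution has $|f-\ell|\leq\beta$ for $r\geq r_0$, and this
bounds its gradient at $r=5L$. The maximum principle bounds $\tau|f|$,
and applied to the differentiated equation it bounds $\tau|\nabla f|$.
The linearization is invertible because $\tau>0$. So the continuity
method, along $(tk,t\ell)$ with $0\leq t\leq1$, gives a solution as in
[20].

Now rescale lengths by $L^{-1}$. On $\frac14\leq r\leq5$ the function
$(f-\ell)/L$ is $O(L^{-q})$. The Korevaar-Simon interior gradient
estimate (see [22] or the appendix of [19]) makes the equation
uniformly elliptic on smaller annuli. Viewed as a linear equation for
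$(f-\ell)/L$, its inhomogeneous terms come from $\nabla^2\ell$ and $k$,
and are $O(L^{-q})$. Interior estimates give \eqref{decay}.\done

A second barrier will be used twice. For a smooth compact domain $D$
let $b_D$ be smooth in the interior and equal to
$\operatorname{dist}(\cdot,\partial D)^{1/3}$ near $\partial D$. At the
boundary, $w(b_D)$ tends to the inner unit normal and $H(b_D)$ tends to
minus the outward mean curvature. If $f$ is smooth on $D$, then the
minimum of $f-b_D$ and the maximum of $f+b_D$ are attained in the
interior.

Following the shielding idea of Lesourd, Unger, and Yau [23], we call
$h\geq0$ a \textit{shield} on an asymptotically flat manifold
$(N,\gamma)$ with nonempty compact boundary if $h$ is smooth in the
interior, vanishes near infinity, and tends to $+\infty$ at
$\partial N$. For $u>0$ smooth up to $\partial N$ set
\[
S(\gamma,u)=R_\gamma-4u^{-1}\Delta u,\qquad
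\widetilde\gamma=e^{2\phi}\gamma,\qquad \widetilde h=e^{-\phi}h,\qquad
\phi=\tfrac{2}{n-1}\log u .
\]
Then $e^{2\phi}R_{\widetilde\gamma}=S(\gamma,u)+(n-1)|\nabla\phi|^2$.
Since $2h|\nabla\phi|\leq\frac{h^2}{n-1}+(n-1)|\nabla\phi|^2$, for any
$\alpha$ we have
\begin{equation}\label{conf}
e^{2\phi}\left(R_{\widetilde\gamma}+(\alpha+\tfrac1{n-1})\widetilde h^2
-2|\nabla\widetilde h|_{\widetilde\gamma}\right)
\geq S(\gamma,u)+\alpha h^2-2|\nabla h| .
\end{equation}

\textbf{Lemma 2.} \textit{Let $h$ be a shield on $(N,\gamma)$. Let the
vector field $X$ and the function $V\geq0$ be smooth on $N$ and vanish
near infinity. Let $e=O(r^{-2-2q})$ be a smooth function supported in a
region $\{r\geq L\}$ where $\frac12\delta\leq\gamma\leq2\delta$, with
$\sup r^2|e|$ less than a small dimensional constant. Suppose that}
\[
Q:=R_\gamma+2\Div X-2|X|^2-V+e\quad\textit{satisfies}\quad
Q+h^2-2|\nabla h|\geq0 .
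\]
\textit{Then there is a smooth $u>0$ with $u-1=O(r^{2-n})$,
$S(\gamma,u)=Q$, $E(\widetilde\gamma)>0$, and}
\[
E(\widetilde\gamma)+\int_N\left(|\nabla u|^2+(|X|^2+V)u^2\right)\leq
C(n)\left(|E(\gamma)|+\Big|\int_N e\Big|+\int_N r^2e^2\right).
\]

\textit{Proof.} Among functions with $\nabla u\in L^2$ and
$u-1\in L^{2n/(n-2)}$, minimize
\[
B(u)=\int_N\left(2|\nabla u|^2+2|\nabla u+uX|^2+(V-e)u^2\right).
\]
Hardy's inequality for $u-1$ on $\{r\geq L\}$ gives
\begin{equation}\label{hardy}
\Big|\int eu^2\Big|\leq\Big|\int e\Big|+C\int r^2e^2+\int|\nabla u|^2 ,
\end{equation}
and also shows that $B$ is coercive and strictly convex. Its unique
minimizer is nonnegative, because $B(|u|)=B(u)$. It solves
$S(\gamma,u)=Q$ with a Robin boundary condition, so it is smooth and,
by the Hopf lemma, positive on $N$. Near infinity $4\Delta u=-eu$, and
$2+2q>n$, which gives the decay. Multiplying the equation by $u$ shows
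that $B(u)$ is four times the flux of $\nabla u$ at infinity. Hence
\begin{equation}\label{mass}
E(\widetilde\gamma)=E(\gamma)-\frac{B(u)}{2(n-1)\omega}.
\end{equation}
Put $\widetilde k=-\frac{1}{n-1}\widetilde h\widetilde\gamma$. The data
$(\widetilde\gamma,\widetilde k)$ have
$2\mu=R_{\widetilde\gamma}+\frac n{n-1}\widetilde h^2$ and
$J=d\widetilde h$, so $\mu\geq|J|$ by \eqref{conf} with $\alpha=1$. On
parallel hypersurfaces close to $\partial N$ we have
$\theta_+=H-\widetilde h<0$. Theorem 4 yields $E(\widetilde\gamma)>0$,
and the estimate follows from \eqref{hardy} and \eqref{mass}.\done

We next replace the initial data by a shielded metric. As in [19] the
parameter $\tau$ is kept positive, so that no singular limit occurs.
The use of a trapped boundary to force the Jang graph upward goes back
to [22,24], and we fill in the boundary as in [11].\medskip

\textbf{Lemma 3.} \textit{Let $(M,g,k)$ be admissible with $E=1$, and
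let $0<\ep<1$. There is a connected closed domain
$N\subset M\setminus\partial M$ containing the end, which carries an
asymptotically flat metric $\gb\geq(1-\ep)g$, a shield $h$, and smooth
functions $u>0$ and $\zeta$, with the following properties.}

(a) \textit{$S(\gb,u)+\frac12h^2-2|\nabla h|$ is bounded below by a
positive continuous function on $N$.}

(b) \textit{$u-1=O(r^{2-n})$, $\zeta=1$ near infinity, and $\zeta=0$ on
$\operatorname{supp}h$.}

(c) \textit{$\int_N(|\nabla u|^2+u^2|\nabla\zeta|^2)\leq C(n)$, and
$\gamma=u^{4/(n-1)}\gb$ has $0<E(\gamma)\leq C(n)$.}

(d) \textit{If $k=0$ there is a function $W\geq1$, equal to $1$ near
infinity, with $\gb\leq(1+\ep)W^2g$ and $\int_Nu^2|\nabla\log W|^2\leq C(n)$.}

\noindent\textit{All norms and integrals refer to $\gb$.}\medskip

\textit{Proof.} Fix a large $L$. We first make the inequalities strict.
Let $\nu$ be the normal to $\partial M$ pointing into $M$. Solve
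$-\Delta y=1$ on $M_{7L}$, with $\partial_\nu y=-1$ on $\partial M$ and
$y=0$ at $r=7L$. For large $\Lambda$ the function $z=-\exp(-\Lambda y)$
satisfies $-\Delta z>|k||\nabla z|$ and $\partial_\nu z<0$. Cut it off
between $5L$ and $6L$, and replace the data by $(e^{2sz}g,e^{sz}k)$. Up
to positive factors, this adds at least
$(n-1)s(-\Delta z-|k||\nabla z|)-O(s^2)$ to $\mu-|J|$, and adds
$(n-1)s\partial_\nu z$ to $\theta_+$. With $s>0$ small, we may therefore
assume that $\theta_+<0$, that $\mu-|J|\geq2\sigma>0$ on $M_{5L}$, and
that $\mu-|J|\geq-r^{-2-2q}$ elsewhere. The metric has changed by a
factor between $1-\ep$ and $1+\ep$, and the decay bounds remain
independent of $L$.

Fill in $\partial M$ by a compact manifold $D$, for instance a copy of
$M$ with a point added at infinity, and extend the data smoothly. At
$\partial D$ the function $\Theta(b_D)$ tends to $-\theta_+>0$. Subtract
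from $k$ a large multiple of $\chi g$, where $\chi$ is smooth, zero on
$M$, and positive inside $D$. Then $\Theta(b_D)\geq3c_0>0$ inside $D$.
Decrease $c_0$ so that $2c_0|\Tr_gk|\leq\sigma$ on $M$.

Take $f$ from Lemma 1 with $\ell=0$. At the minimum of $f-b_D$ on $D$ we
have $\tau f=\Theta(f)\geq\Theta(b_D)\geq3c_0$. So $\tau f\geq2c_0$ on
$D$ when $\tau$ is small. Choose $c\in(c_0/2,c_0)$ such that $\pm c$ are
regular values of $\tau f$, and put $t=\tau|f|/c$. Let $N$ be the
component of $\{t\leq1\}$ containing the end, with $\gb=g+df^2$. For
small $\tau$ we have $t\leq\frac14$ on $\{r\geq L\}$.

On $N\cap M_{3L}$ we have $|\Theta|\leq c_0$ and
$w(\Theta)=\tau|\nabla f|^2/W\geq0$, so the right side of \eqref{SY} is
at least $3\sigma$. For $r\geq3L$ it is at least $-C_0r^{-2-2q}$ by
\eqref{decay}, with $C_0$ independent of $L$ and $\tau$. Let $\zeta$
and $h$ be fixed smooth functions of $t$, with $\zeta=1$ for
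$t\leq\frac14$, $\zeta=0$ for $t\geq\frac12$, $h=0$ for $t\leq\frac12$,
and $h=(1-t)^{-1}$ for $t\geq\frac34$. As
$|\nabla t|_{\gb}\leq2\tau/c_0$, for small $\tau$ we have
\[
|\nabla\zeta|^2\leq\sigma,\qquad 2|\nabla h|\leq\sigma+\tfrac12h^2 .
\]
Apply Lemma 2 to $\gb$, with $X$ from \eqref{SY}, with
$V=|\nabla\zeta|^2$, and with $e=2C_0r^{-2-2q}$ for $r\geq3L$, cut off
to vanish for $r\leq2L$. Here $E(\gb)=1$, while $\sup r^2e$, $\int e$,
and $\int r^2e^2$ are small because $L$ is large. This gives (a), (b),
and (c). If $k=0$ then $X$ is the $\gb$-gradient of $\log W$ on $N$,
which gives (d).\done

\heading{3}{Capacity of the Strong Field Region}

For compact $K\subset\R^n$, let $\operatorname{cap}K$ be the infimum of
$\int|\nabla v|^2$ over compactly supported Lipschitz functions with
$v\geq1$ on $K$.\medskip

\textbf{Theorem 5.} \textit{Let $(M,g,k)$ be admissible and let
$0<\ep<1$. There is a compact set $K\subset\R^n$ and an embedding
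$\Phi:\R^n\setminus K\to M\setminus\partial M$, agreeing with the
asymptotic chart near infinity, such that}
\[
\operatorname{cap}K\leq C(n)\,\ep^{-2}E,\qquad \Phi^*g\leq(1+\ep)\delta .
\]
\textit{If $k=0$, then also $\Phi^*g\geq(1-\ep)\delta$.}\medskip

\textit{Proof.} It is enough to obtain the metric bounds with $C(n)\ep$
in place of $\ep$, for small $\ep$. Take the objects of Lemma 3. By
\eqref{conf} with $\alpha=\frac12$, the function
$R_\gamma+\widetilde h^2-2|\nabla\widetilde h|_\gamma$ is bounded below
by a positive continuous function on $N$. Extend $\gamma$ smoothly to a
one-ended manifold without boundary, and fix smooth functions $\ell_i$
equal to $x^i/4$ in the end.

Let $L$ be a new and much larger radius. Take a cutoff
$\chi=\chi(r/L)$ which is $1$ for $r\leq L$, positive for $r<2L$, and
zero for $r\geq2L$. Put $\gamma'=\chi\gamma+(1-\chi)\delta$. Lemma 1,
applied to $(\gamma',0)$ and $\ell_i$, gives functions $f_1,\dots,f_n$.
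Set $\gamma_i=\gamma'+df_i^2$, and let $A_i$ be the second fundamental
form of the graph. We claim that there are positive functions $u_i$,
tending to $1$ at infinity, with
\begin{equation}\label{hess}
\int_N\left(|\nabla u_i|^2_{\gamma_i}+u_i^2|A_i|^2_{\gamma_i}\right)dv_{\gamma_i}\leq C(n).
\end{equation}

Fix $i$, and let $H$, $w$, $X$ belong to $f_i$. Choose a smooth function
$0\leq e_0\leq L^{-2-2q}$, supported in $\{L\leq r\leq3L\}$ and positive
at $r=2L$. Put $V=|A_i|^2_{\gamma_i}$ and
\[
e=\chi R_\gamma-R_{\gamma'}-2w\big((1-\chi)H\big)+e_0 .
\]
By \eqref{SY}, the function $Q$ of Lemma 2 for the metric $\gamma_i$ is
\[
Q=\chi R_\gamma+e_0+H^2+2w(\chi H).
\]
Where $r\leq2L$ we have $H=\tau(f_i-\ell_i)$, and so
$w(H)\geq-\tau|\nabla\ell_i|$. With \eqref{decay}, this shows that the
last term is at least $-C_L\tau$, and it vanishes for $r\geq2L$. Also
$\gamma_i\geq\gamma$ on $\operatorname{supp}\widetilde h$. Therefore
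$Q+\widetilde h^2-2|\nabla\widetilde h|_{\gamma_i}\geq0$ on $N$, once
$\tau$ is small in terms of $L$.

The function $e$ is supported in $\{L\leq r\leq4L\}$ and is
$O(L^{-2-q})$. Thus $\sup r^2|e|$ and $\int r^2e^2$ tend to zero as
$L\to\infty$. On this annulus $w$ and the volume density of $\gamma_i$
are constant up to $O(L^{-q})$. Replacing them by these constants
changes $\int e\,dv_{\gamma_i}$ by $O(L^{n-2-2q})=o(1)$, and the term
containing $w$ then integrates to zero. The integrals of
$\chi R_\gamma$ and $e_0$ over the annulus are $o(1)$. Finally
$R_{\gamma'}=\gamma'_{ab,ab}-\gamma'_{aa,bb}+O(L^{-2-2q})$, so the
Euclidean integral of $-R_{\gamma'}$ over the annulus tends to
$2(n-1)\omega E(\gamma)$. Hence $|\int e\,dv_{\gamma_i}|\leq C(n)$ for
large $L$. For $r\geq4L$ the metric $\gamma_i$ has constant
coefficients, and $X$ and $V$ vanish. After a linear change of
coordinates $\gamma_i$ is asymptotically flat with zero energy, and
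Lemma 2 gives \eqref{hess}.

The map $F=4(f_1,\dots,f_n):N\to\R^n$ equals $x$ near infinity, so it
is proper. Let $G_{ij}=\gamma'(dF^i,dF^j)$, and form the vector valued
function
\[
Z=(u-1,\ \zeta-1,\ u_1-1,\dots,u_n-1,\ G-I).
\]
If $k=0$, include the function $\log W$ of Lemma 3(d) as one more
component. Then $Z\to0$ at infinity, and the closed set
$\{|Z|\leq\ep\}$ misses $\operatorname{supp}h\supset\partial N$. On this
set $F$ is a local diffeomorphism, the metrics $\gb$, $\gamma'$,
$\gamma_i$, $F^*\delta$ are uniformly equivalent, and
$|\nabla G|\leq C\sum|A_i|$. Lemma 3 and \eqref{hess} now give
\begin{equation}\label{Z}
\int_{\{|Z|\leq\ep\}}|\nabla Z|^2\leq C(n).
\end{equation}

The map $F$ need not be injective on this set, so we estimate the
capacity of the values which are missed or repeated. Let $\eta_1$ and
$\eta_2$ be the truncations to $[0,1]$ of $2-4|Z|/\ep$ and $2-2|Z|/\ep$,
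and define
\[
v_a(y)=\Big(\sum_{F(x)=y}\eta_a(x)^2\Big)^{1/2},\qquad y\in\R^n,\quad a=1,2 .
\]
By properness, over a small neighborhood of any $y$ the support of
$\eta_a$ lies in finitely many sheets, on each of which $F$ is a
diffeomorphism. So $v_a$ is locally the Euclidean norm of a finite
vector of Lipschitz functions, and almost everywhere
\[
|\nabla v_a(y)|^2\leq C\sum_{F(x)=y}|\nabla\eta_a(x)|^2 ,
\]
with $C$ independent of the number of sheets. The area formula and
\eqref{Z} yield $\int|\nabla v_a|^2\leq C\ep^{-2}$. Moreover $v_a=1$
near infinity. Put
\[
K=\{v_1=0\}\cup\{v_2\geq\sqrt2\}.
\]
The test function $|1-v_1|+3|1-v_2|$ shows that
$\operatorname{cap}K\leq C\ep^{-2}$. A point $y\notin K$ has at least
one preimage in $\{|Z|<\ep/2\}$ because $v_1(y)>0$, and at most one
because $v_2(y)<\sqrt2$. Call it $\Phi(y)$. Then $\Phi$ is the inverse
of a bijective local diffeomorphism, and $\Phi^*\gamma'=G^{-1}$. Since
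$\gamma'$ is uniformly close to $\gamma=u^{4/(n-1)}\gb$ for large $L$,
\begin{equation}\label{good}
|\Phi^*\gb-\delta|\leq C\ep,\qquad |u\circ\Phi-1|\leq\ep,\qquad h\circ\Phi=0 .
\end{equation}
The theorem follows from $\gb\geq(1-\ep)g$, and from Lemma 3(d) when
$k=0$.\done

\heading{4}{Existence of Small Hoops}

We now cover $K$ by balls. Too many of them may lie along one
hyperplane, and we prevent this by a slight random bending of the
coordinates.\medskip

\textbf{Lemma 4.} \textit{Let $K\subset\R^n$ be compact with
$\operatorname{cap}K\leq a^{n-2}$, where $a>0$, and let
$0<\ep<\frac12$. There is a diffeomorphism $\Psi$ of $\R^n$, equal to
the identity outside a compact set and with $|D\Psi-I|\leq\ep$, and a
finite cover of $\Psi(K)$ by open balls $B_i$ of radii $\rho_i$, such
that for every affine hyperplane $P$}
\[
\sum_{\overline B_i\cap P\neq\emptyset}\rho_i^{n-2}\leq C(n,\ep)a^{n-2},
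\qquad\quad\sum_i\rho_i^{n-1}\leq C(n)a^{n-1}.
\]
\textit{The spheres $\partial B_i$ may be taken in general position.}\medskip

\textit{Proof.} Scale so that $a$ is a small dimensional constant. The
equilibrium measure $\nu$ of a small smooth neighborhood of $K$ then has
mass at most $\frac12$, and $\int|x-y|^{2-n}d\nu(y)\geq1$ for $x\in K$.
Put $r_j=2^{-j}$ for $j\geq0$, $\beta=\frac1{8n}$, and $s=n-2+\beta$. If
$\nu(B(x,r_j))\leq cr_j^s$ for all $j$, then the potential at $x$ is at
most $\frac12+2^{n-2}c\sum r_j^\beta$, which is less than $1$ for a
suitable $c=c(n)$. So $K$ is the union of the sets
\[
K_j=\{x\in K:\nu(B(x,r_j))>cr_j^s\}.
\]
Let $S_j\subset K_j$ be a maximal subset with mutual distances at least
$2r_j$. Then $\#S_j\leq Cr_j^{-s}$, and the open balls $B(x,2r_j)$,
$x\in S_j$, cover $K_j$. By compactness finitely many $j$ suffice to
cover $K$, and we discard the rest.

Let $d_j=r_j^{1-4\beta}$. Fix a smooth function $\phi$ supported in
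$(-1,1)^n$ and equal to $1$ on $[-\frac12,\frac12]^n$. To each
$x\in S_j$ assign a point $z\in\mathbb{Z}^n$ nearest to $x/d_j$. For the
finitely many pairs $(j,z)$ so obtained, take independent random
vectors $\xi_{j,z}$ uniformly distributed in the unit ball, and set
\[
\Psi(x)=x+c'\ep\sum_{j,z}r_j^{\beta}d_j\,\phi(x/d_j-z)\,\xi_{j,z}.
\]
For small $c'=c'(n)$ we always have $|D\Psi-I|\leq\ep$. The balls $B_i$
will be centered at the points $\Psi(x)$, $x\in S_j$, with radii chosen
generically in $[3r_j,4r_j]$. They cover $\Psi(K)$, and
$\sum\rho_i^{n-1}\leq C\sum r_j^{1-\beta}\leq C$.

For a nonempty set $T\subset S_j$ with at most $n$ elements, let $Y_T$
count the points $x\in S_j$ for which $\Psi(x)$ is within $4(n+1)r_j$ of
the affine span of $\Psi(T)$. We claim that for every integer $m\geq1$
the expectation satisfies
\begin{equation}\label{moment}
\mathbb{E}(Y_T^m)\leq C(n,\ep,m)\,r_j^{(2-n+2\beta)m}.
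\end{equation}
The left side is the sum, over $(x_1,\dots,x_m)\in S_j^m$, of the
probability that all $m$ points are counted. Fix $x_1,\dots,x_{m-1}$.
Because $S_j$ is separated, at most $C(d_j/r_j)^n=Cr_j^{-1/2}$ choices
of $x_m$ lie within $2\sqrt n\,d_j$ of $T\cup\{x_1,\dots,x_{m-1}\}$. For
any other choice, the vector $\xi_{j,z}$ assigned to $x_m$ moves none
of those points. Given all the other vectors, $\Psi(x_m)$ is uniformly
distributed in a ball of radius $c'\ep r_j^{1-3\beta}$. The span of
$\Psi(T)$ lies in a hyperplane, so $x_m$ is counted with conditional
probability at most $Cr_j^{3\beta}$. Summing over $x_m$ therefore costs
a factor of at most
\[
Cr_j^{-1/2}+Cr_j^{3\beta-s}\leq Cr_j^{2-n+2\beta},
\]
and \eqref{moment} follows by induction.

Choose $m$ with $m\beta\geq ns+1$. There are at most $Cr_j^{-ns}$ sets
$T$ at level $j$. By Markov's inequality, the probability that
$Y_T>\Lambda r_j^{2-n+\beta}$ for some $j$ and $T$ is at most
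$C\Lambda^{-m}\sum r_j$. This is less than $1$ for some
$\Lambda=\Lambda(n,\ep)$. Fix $\Psi$ outside this event.

Let $P$ be any hyperplane, and consider those points of $\Psi(S_j)$
which are within $4r_j$ of it. Project them to $P$, and choose among the
projections the vertices of a simplex of largest volume in their affine
hull. These vertices come from a set $T\subset S_j$ with at most $n$
elements. By maximality, each projection has barycentric coordinates in
$[-1,1]$. So each of the points considered is within $4(n+1)r_j$ of the
span of $\Psi(T)$, and there are at most $\Lambda r_j^{2-n+\beta}$ of
them. The first sum in the lemma is thus at most
$4^{n-2}\Lambda\sum r_j^\beta$.\done

\textit{Proof of Theorem 1.} Apply Theorem 5 and Lemma 4, with a small
multiple of $\ep$ and with $a^{n-2}=C\ep^{-2}E$. Let $U$ be the unbounded
component of $\R^n\setminus\bigcup\overline B_i$, and replace $\Phi$ by
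$\Phi\circ\Psi^{-1}$, which is defined on a neighborhood of
$\overline U$. The set $\Phi(U)$ is open and contains a neighborhood of
infinity, while $\Phi(\overline U)$ is closed and misses $\partial M$.
Hence $\Phi(\partial U)$ encloses $\partial M$. Since $\partial U$ lies
in the union of the spheres $\partial B_i$, the two sums in Lemma 4 give
\eqref{hoop} and the area bound.\done

\heading{5}{Black Holes Have Codimension Three}

Here we prove Theorem 2. The following result establishes Gromov's
width conjecture in spectral form.\medskip

\textbf{Theorem 6 ([16]).} \textit{Let $\mathcal G$ be a complete
connected Riemannian $n$-manifold without boundary, $n\geq3$, on which
$-4\Delta+R\geq\lambda^2>0$ as a quadratic form. Then there is a
continuous map from $\mathcal G$ to a simplicial complex of dimension at
most $n-2$, whose fibers have diameter at most $C(n)/\lambda$.}\medskip

We shall construct a complete graph which satisfies this hypothesis
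with $\lambda=\lambda(n)$, and which runs from height $+\infty$ on the
side of the horizon to height $-\infty$ on the side of infinity. A
cross-section then has one dimension less. The graph takes the place of
one of Gromov's $\mu$-bubbles [25], and has the advantage of being
smooth in every dimension.

Keep $E=1$, and take $(N,\gb,u,h)$, $U$, and $\Phi$ from the preceding
sections, with $\ep=\ep(n)$ small. Perimeters $\Per$ and volumes
$|\cdot|$ are taken in the interior of $N$, with respect to $\gb$ and
the weight $u^2$. Put $\Omega_0=N\setminus\Phi(\overline U)$. By
\eqref{good} and Lemma 4 we have $\Per\Omega_0\leq C(n)$. Outside
$\Omega_0$ the shield vanishes, and the metric and weight are
uniformly Euclidean.\medskip

\textit{Step 1: an outer barrier.} We claim that there are
$\lambda=\lambda(n)>0$, a bounded set $\Omega\supset\Omega_0$ of finite
perimeter, and a smooth bounded neighborhood $O$ of $\overline\Omega$ in
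$N$, such that
\begin{equation}\label{outer}
\Per\Omega'\geq\Per\Omega+4\lambda|\Omega'\setminus\Omega|
\qquad\text{whenever }\Omega\subset\Omega'\subset O .
\end{equation}
For bounded $\Omega\supset\Omega_0$ write $v=|\Omega\setminus\Omega_0|$.
The Euclidean isoperimetric inequality gives
$v^{(n-1)/n}\leq C(\Per\Omega+\Per\Omega_0)$. So there is a large
$v_0=v_0(n)$ such that $\Per\Omega\geq\Per\Omega_0+2$ if $v=v_0$. Put
$4\lambda=1/v_0$, and minimize $\Per\Omega-4\lambda v$ among sets with
$\Omega_0\subset\Omega\subset N\cap M_L$ and $v\leq v_0$. Comparison
with $\Omega_0$ shows that a minimizer has $v<v_0$.

Fix a large $r_1$ with $\Omega_0\subset M_{r_1}$, and let
$m(t)=|\Omega\cap\{r>t\}|$ for $t>r_1$. Comparison with $\Omega\cap M_t$
and the isoperimetric inequality give $m^{(n-1)/n}\leq C(|m'|+m/v_0)$
almost everywhere. The last term is absorbed on the left, because
$m\leq v_0$ and $v_0$ is large. So $m$ vanishes beyond a radius
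independent of $L$, and we take $L$ larger than this radius. Away from
$\overline\Omega_0$ the minimizer is then unconstrained, and by the
density estimates [26] it has a representative whose topological
boundary has measure zero. We may thus choose $O\subset M_L$ with
$|O\setminus\Omega_0|<v_0$, and \eqref{outer} follows.\medskip

\textit{Step 2: the equation.} For graphs over $\gb$ let
$H_u(f)=u^{-2}\Div(u^2w)$ be the weighted mean curvature. Let $d$ be the
distance to $\partial N$, and take $s$ small with
$\{d\leq2s\}\subset\Omega_0$. Put $D_+=\{s/2\leq d\leq s\}$, and let
$D_-$ be a thin closed collar on the outer side of $O$. Since $h$ blows
up at $\partial N$, we have $h+H_u(b_{D_+})>1$ on $\{d=s\}$ for small
$s$. Embed a neighborhood of $(O\cap\{d\geq s/2\})\cup D_-$ in a closed
manifold $Y$, and extend $\gb$ and $u>0$. We can choose a smooth
function $p$ on $Y$ such that

(i) $p=h$ on a neighborhood of $\overline\Omega\cap\{d\geq s\}$ in
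$\{d\geq s\}$, and $p\leq0$ on $O\setminus\Omega_0$;

(ii) $p+H_u(b_{D_+})\geq1$ on $D_+$, and
$p+2\lambda-H_u(b_{D_-})\leq-1$ on $D_-$.

\noindent Fix a smooth $\kappa:\R\to(-2\lambda,-\lambda)$ with
$\kappa'>0$, and for $0<\tau<1$ consider on $Y$ the equation
\begin{equation}\label{pmc}
H_u(f)=\tau f+\kappa(f)-p .
\end{equation}
The maximum principle bounds $\tau|f|$, and hence $H_u$, independently
of $\tau$.

Let $\widehat g=\gb+df^2$ and $\psi=1/W$, and let
$\widehat\Delta_u=u^{-2}\Div_{\widehat g}(u^2\widehat\nabla\,\cdot)$. Write
$\operatorname{Ric}_u=\operatorname{Ric}-2\nabla^2\log u$ for the
weighted Ricci tensor of $\gb$. Vertical translation preserves $H_u$,
so the second variation formula gives
\begin{equation}\label{jacobi}
-\psi^{-1}\widehat\Delta_u\psi=|A|^2+\operatorname{Ric}_u(w,w)+w(H_u).
\end{equation}
Here $w(H_u)=(\tau+\kappa'(f))(W-W^{-1})-w(p)$. At a minimum of $\psi$
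this bounds $\tau W$. The continuity method, in which $\kappa$ and $p$
are scaled to zero, therefore gives a smooth solution $f_\tau$ of
\eqref{pmc}.

There is also a gradient bound independent of $\tau$ at bounded
heights. On $\{|f|\leq T\}$, \eqref{jacobi} gives
$\widehat\Delta_u\psi\leq-c_T+C_T\psi$ with $c_T>0$. Moreover
$\widehat\Delta_uf=\psi H_u$ and $|\widehat\nabla f|\leq1$. At a
negative minimum of $\psi-\eta(T^2-f^2)$, where $\eta>0$, we would have
$|f|<T$ and $\psi<\eta T^2$, and hence $0\leq-c_T+C'_T\eta$. So for
some $\eta_T>0$,
\[
\psi\geq\eta_T(T^2-f_\tau^2).
\]
It follows that the functions $\arctan f_\tau$ are equicontinuous.
Along a sequence $\tau\to0$ we obtain a continuous limit
$f:Y\to[-\infty,\infty]$, which is smooth and solves
$H_u(f)=\kappa(f)-p$ where it is finite. By (ii), $\tau f_\tau\geq1$ at
the minimum of $f_\tau-b_{D_+}$, and $\tau f_\tau\leq-1$ at the maximum
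of $f_\tau+b_{D_-}$. Hence $f=\pm\infty$ on $D_\pm$.\medskip

\textit{Step 3: confinement.} We show that $f=-\infty$ on
$O\setminus\overline\Omega$. Fix $a\in\R$ and $T>0$, and let $\phi$ be
the truncation to $[0,1]$ of $1+(f_\tau-a)/T$. For small $\tau$ it
vanishes on $D_-$, and by (i) we have $-H_u(f_\tau)\leq3\lambda$ on
$(O\setminus\Omega)\cap\operatorname{supp}\phi$. Also
$w(\phi)\geq|\nabla\phi|-1/T$. With all integrals weighted by $u^2$, and
$\partial^*\Omega$ the reduced boundary, the divergence theorem gives
\[
\int_{O\setminus\Omega}|\nabla\phi|-\int_{\partial^*\Omega}\phi
\leq3\lambda\int_{O\setminus\Omega}\phi+\frac{|O|}{T}.
\]
Now apply \eqref{outer} to the superlevel sets of the function which
equals $1$ on $\Omega$, $\phi$ on $O\setminus\Omega$, and $0$ outside
$O$. By the coarea formula, the left side above is at least
$4\lambda\int_{O\setminus\Omega}\phi$. So the part of
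$O\setminus\Omega$ where $f_\tau\geq a$ has volume at most
$|O|/(\lambda T)$. Let $\tau\to0$, then $T\to\infty$, and then
$a\to-\infty$. The open subset of $O\setminus\overline\Omega$ where
$f>-\infty$ has measure zero, and so it is empty.\medskip

\textit{Step 4: curvature.} Let
$\mathcal G=\{x\in O:d(x)>s,\ |f(x)|<\infty\}$, with the metric
$\widehat g$. It is complete, since $f$ is proper and $1$-Lipschitz on
it. By Step 3 and (i), $H_u=\kappa(f)-h$ on $\mathcal G$. Thus
$H_u^2\geq h^2+\lambda^2$ and $w(H_u)\geq-|\nabla h|$. The Gauss
equation gives
\[
S(\widehat g,u)=S(\gb,u)-2\operatorname{Ric}_u(w,w)+H_u^2-|A|^2 .
\]
Combining this with \eqref{jacobi} and Lemma 3(a), we find
\begin{align*}
S(\widehat g,u\sqrt\psi)&=S(\widehat g,u)-2\psi^{-1}\widehat\Delta_u\psi
+|\widehat\nabla\log\psi|^2\\
&\geq S(\gb,u)+H_u^2+2w(H_u)\geq\lambda^2 .
\end{align*}
So $-4\Delta+R-\lambda^2$ has a positive supersolution on $\mathcal G$,
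and is nonnegative as a quadratic form. Theorem 6 applies to each
component of $\mathcal G$, with fibers of diameter at most some
$D=D(n)$.\medskip

\textit{Step 5: a cross-section.} The slab
$\mathcal S=\{|f|\leq10D\}\subset\mathcal G$ is compact. Pulling back
fine covers of the complexes in Theorem 6, we obtain a finite open cover
$\{V_a\}$ of $\mathcal S$, of multiplicity at most $n-1$, by sets of
$\widehat g$-diameter at most $2D$. Let $\{\phi_a\}$ be a smooth
subordinate partition of unity. Choose numbers $c_a\neq0$ with
$|f-c_a|\leq3D$ on $V_a$. Then $f_*=\sum c_a\phi_a$ satisfies
$|f_*-f|\leq3D$.

The map $(\phi_a)$ sends $\mathcal S$ to the nerve of the cover, which
has dimension at most $n-2$. It sends $\{f_*=0\}$ into the intersection
of the nerve with a hyperplane that contains no vertex. This
intersection is a polyhedron of dimension at most $n-3$, so it has a
finite closed cover of multiplicity at most $n-2$ which refines the open
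stars of the vertices. Pull this cover back, and thicken its members
slightly. The result is an open cover of a neighborhood of $\{f_*=0\}$,
of multiplicity at most $n-2$, by sets of $\widehat g$-diameter at most
$3D$. For a regular value $c$ close to zero, this neighborhood contains
the smooth closed hypersurface $\Sigma=\{f_*=c\}$.

A path from $\partial M$ to infinity has a subpath in
$\overline O\cap\{d\geq s\}$ joining $D_+$ to $D_-$. It therefore
crosses $\mathcal S$ from $f=10D$ to $f=-10D$, and meets $\Sigma$. Since
$\widehat g\geq\gb\geq(1-\ep)g$, Theorem 2 is proved.\done

We note that $E$ may be replaced by the invariant ADM mass $m$ in the
upper bounds of Theorems 1 and 2, if $\Phi$ is no longer required to
agree with the given chart. Indeed, the reduction to a prepared
exterior in Section 3 of [11] provides admissible data $(g_j,k_j)$ on
$M$ with energies tending to $m$, and diffeomorphisms $\Phi_j$ of $M$
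with $\Phi_j^*g\leq(1+o(1))g_j$. One applies the theorems to
$(g_j,k_j)$ for large $j$, and composes with $\Phi_j$.

\heading{6}{A Black Ring with Large Flat Hoops}

We finish with the proof of Theorem 3. The ring will be coiled densely
through a flat sheet of codimension two. Its own potential is then
large along the sheet, and this magnifies every hoop which follows the
ring closely.

Let $P=\{x^n=0\}$, let $\sigma>0$ be small, and let $a$ be the
reciprocal of a large integer. Consider the $a^{2-n}$ points
\[
S=\big(a\mathbb{Z}^{n-2}\cap[0,1)^{n-2}\big)\times\{(0,0)\}\subset P ,
\]
and a smooth embedded closed curve $\Gamma\subset P$ passing through all
of them. Let $\nu$ be a measure on $\Gamma$ with smooth positive density,
which gives mass $\sigma a^{n-2}$ to each ball $B(p,a/4)$, $p\in S$, and
mass at most $\sigma$ to the rest of $\Gamma$. Let $\nu'$ be its
restriction to these balls, so that $\nu'$ has mass $\sigma$. Put
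\[
u(x)=1+\int|x-y|^{2-n}d\nu(y),\qquad g=u^{4/(n-2)}\delta .
\]
This metric is scalar flat away from $\Gamma$, and
$E=2\nu(\R^n)\leq4\sigma$.

Let $M$ be the exterior of the tube of Euclidean radius $\rho$ about
$\Gamma$. As $\rho\to0$ we have $\rho\,\partial_\rho\log u\to3-n$
uniformly. The mean curvature of $\partial M$ in $g$ therefore has the
sign of
\[
n-2-\frac{2(n-1)(n-3)}{n-2}+o(1),
\]
which is negative for $n\geq4$. So the data are admissible for small
$\rho$.

Below, $c$ and $C$ depend only on $n$. Counting lattice points gives
\begin{equation}\label{growth}
\nu'(B(x,t))\leq C\sigma t^{n-2}\qquad\text{for }t\geq a .
\end{equation}
Summing over dyadic annuli shows that $u\geq c\sigma\log(1/a)$ within
distance $2a$ of $S$. We take $a$ so small that $u\geq1/\sigma$ there.

Suppose that $\Sigma$ encloses $\partial M$. Let $\mathcal A$ be the part
of $P$ which lies outside the closure of the unbounded component of
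$\R^n\setminus\Sigma$. It is bounded and open in $P$, it contains
$\Gamma$, and its boundary in $P$ lies in $\Sigma$. For each
$x\in\operatorname{supp}\nu'$ there is thus a radius $t=t(x)$ at which
$\mathcal A$ fills exactly half of $P\cap B(x,t)$. By the relative
isoperimetric inequality, $\Sigma\cap P\cap B(x,t)$ has Euclidean
$(n-2)$-volume at least $ct^{n-2}$. Its $g$-volume element is $u^2$ times
the Euclidean one. We claim that
\[
\Vol_{n-2}\big(\Sigma\cap P\cap B(x,t)\big)\geq c\sigma^{-1}\nu'(B(x,5t)).
\]
If $t\geq a$, this follows from \eqref{growth} and $u\geq1$. If $t<a$,
then on $B(x,t)$ we have both $u\geq1/\sigma$ and
$u\geq(6t)^{2-n}\nu'(B(x,5t))$, and we multiply these two bounds.

By the Vitali covering lemma, some disjoint family of the balls $B(x,t)$
has fivefold enlargements which cover $\operatorname{supp}\nu'$. Summing
over this family gives
\[
\Vol_{n-2}(\Sigma\cap P)\geq c\sigma^{-1}\nu'(\R^n)=c\geq\frac{c}{4\sigma}E .
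\]
Theorem 3 follows on taking $\sigma$ small.\done

\begin{center}
\textbf{References}
\end{center}

\begin{list}{}{\leftmargin2.2em\labelwidth1.8em\itemsep1pt}
\item[{[1]}] K. Thorne, in \textit{Magic without Magic: John Archibald
Wheeler}, edited by J. Klauder (Freeman, San Francisco, 1972), p. 231.
\item[{[2]}] R. Schoen, S.-T. Yau, Comm. Math. Phys. \textbf{90}, 575 (1983).
\item[{[3]}] P. Bizon, E. Malec, N. O'Murchadha, Phys. Rev. Lett.
\textbf{61}, 1147 (1988).
\item[{[4]}] M. Khuri, \textit{The hoop conjecture in spherically
symmetric spacetimes}, Phys. Rev. D \textbf{80}, 124025 (2009).
\item[{[5]}] D. Ida, K. Nakao, Phys. Rev. D \textbf{66}, 064026 (2002),
arXiv:gr-qc/0204082.
\item[{[6]}] C.-M. Yoo, K. Nakao, D. Ida, Phys. Rev. D \textbf{71},
104014 (2005).
\item[{[7]}] C. Barrab\`es, V. Frolov, E. Lesigne, Phys. Rev. D
\textbf{69}, 101501 (2004).
\item[{[8]}] M. Cveti\v{c}, G. Gibbons, C. Pope, Class. Quantum Grav.
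\textbf{28}, 195001 (2011).
\item[{[9]}] A. Mujtaba, C. Pope, \textit{The hoop conjecture for black
rings}, arXiv:1211.6030.
\item[{[10]}] B. Allen, E. Bryden, D. Kazaras, M. Khuri, \textit{Proof of
the spacetime Penrose inequality with suboptimal constant in the
asymptotically flat and asymptotically hyperboloidal regimes}, preprint
(2025).
\item[{[11]}] OpenAI, \textit{The spacetime Penrose inequality and
enclosing area}, preprint (2026), github.com/openai/math.
\item[{[12]}] I. Ben-Dov, Phys. Rev. D \textbf{70}, 124031 (2004).
\item[{[13]}] C. Mantoulidis, R. Schoen, Class. Quantum Grav.
\textbf{32}, 205002 (2015).
\item[{[14]}] C. Dong, A. Song, Invent. Math. \textbf{239}, 287 (2025).
\item[{[15]}] G. Wang, Y. Zhang, \textit{Stability of the Riemannian
positive mass theorem in all dimensions}, preprint, arXiv:2609.01540.
\item[{[16]}] OpenAI, \textit{Spectral scalar curvature and uniform
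Urysohn width}, and \textit{Spectral scalar curvature and Urysohn width
in dimension three}, preprints (2026), github.com/openai/math.
\item[{[17]}] D. Lee, M. Lesourd, R. Unger, Comm. Math. Phys.
\textbf{395}, 643 (2022).
\item[{[18]}] S. Brendle, Y. Wang, \textit{A dimension descent scheme for
the positive mass theorem in arbitrary dimension}, preprint,
arXiv:2604.08473.
\item[{[19]}] S. Brendle, Y. Wang, \textit{On the spacetime positive
energy theorem in arbitrary dimension}, preprint, arXiv:2604.18561.
\item[{[20]}] R. Schoen, S.-T. Yau, Comm. Math. Phys. \textbf{79}, 231 (1981).
\item[{[21]}] H. Bray, M. Khuri, Asian J. Math. \textbf{15}, 557 (2011).
\item[{[22]}] M. Eichmair, J. Differential Geom. \textbf{83}, 551 (2009).
\item[{[23]}] M. Lesourd, R. Unger, S.-T. Yau, J. Differential Geom.
\textbf{128}, 257 (2024).
\item[{[24]}] L. Andersson, J. Metzger, Comm. Math. Phys. \textbf{290},
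941 (2009).
\item[{[25]}] M. Gromov, \textit{Four lectures on scalar curvature},
arXiv:1908.10612.
\item[{[26]}] F. Maggi, \textit{Sets of Finite Perimeter and Geometric
Variational Problems} (Cambridge Univ. Press, Cambridge, 2012).
\end{list}

\end{document}
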